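# A one-page proof of the high-SNR capacity of the MISO optical intensity channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moser, Wang and Wigger determined the high-SNR capacity of the multiple-input single-output (MISO) optical intensity channel under peak and average constraints. We give a short, self-contained proof of their theorem, in its original form and for all parameters. It uses only two facts about entropy: Gibbs' inequality, and that conditioning reduces entropy. The converse is a single Lipschitz estimate. Separately, we show that the remainder is exactly of order $1/A$, extend the converse to several receivers, and reprove the low-SNR slope.

## 1. The theorem

Fix $n\ge2$, gains $h_1\ge\dots\ge h_n>0$, and $\alpha,\sigma>0$. The channel output is $h\cdot X+\sigma N$, where $N$ is standard normal and independent of the input $X$. The capacity $C(A)$ is the supremum of the mutual information over inputs $X\in[0,A]^n$ with $\sum_k\mathbb EX_k\le\alpha A$. Logarithms are natural. Put

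$$s_0=0,\qquad s_k=h_1+\dots+h_k,\qquad s=s_n,\qquad \alpha_{\rm th}=\frac12+\frac1s\sum_{k=1}^n(k-1)h_k .$$

If $\alpha\ge\alpha_{\rm th}$, let $\nu=0$. If $\alpha<\alpha_{\rm th}$, let $\nu=\sup_{\lambda\in\Lambda}F(\lambda)$, where

$$\Lambda=\Big(\max\{0,\tfrac12+\alpha-\alpha_{\rm th}\},\ \min\{\tfrac12,\alpha\}\Big),$$

$$F(\lambda)=1-\log\frac{\mu}{1-e^{-\mu}}-\frac{\mu e^{-\mu}}{1-e^{-\mu}}-D\Big(p\,\Big\|\,\frac hs\Big),\qquad p_k=\frac{h_ka^k}{\sum_jh_ja^j}.$$

Here $D$ is relative entropy, and $\mu$ and $a$ are the unique positive solutions of

$$\frac1\mu-\frac{e^{-\mu}}{1-e^{-\mu}}=\lambda,\qquad \sum_k kp_k=\alpha-\lambda+1. \tag{1}$$

**Theorem 1** (Moser, Wang and Wigger [1, §4.3]).

$$\lim_{A\to\infty}\big(C(A)-\log A\big)=\frac12\log\frac{s^2}{2\pi e\sigma^2}+\nu .$$

## 2. Previous proofs and what is new

**The original proof.** In [1] (we refer to the arXiv version), achievability uses the entropy power inequality. For $\alpha\ge\alpha_{\rm th}$, the converse quotes the single-input asymptotics of Lapidoth, Moser and Wigger [2].

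For $\alpha<\alpha_{\rm th}$, the converse tells the receiver which transmitter is being modulated and inserts a duality bound from [2]. The result is a supremum over probability vectors of an infimum over two parameters. Its analysis has three regimes and requires exchanging a limit with a supremum [1, §§6–7].

**Other work.** Li, Moser, Wang and Wigger [3, Theorem 21] extended the theorem to several receivers, using a partition of the signal space into parallelepipeds. Per-antenna and average-only constraints are treated in [4] and [5].

The most direct converses we know concern neighbouring problems with moment constraints. They use a maximum-entropy density on or near the input range and another density outside it. They then split the expectation according to where the output falls.

- Koch, Martinez and Guillén i Fàbregas [6] use heavy tails. They need a lemma on the normalising constant, four limit estimates that are uniform over inputs, and an iterated limit.
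- Ma and Wigger [7] use Gaussian tails, in the manner of [8, 9], and estimate the resulting Gaussian integrals.

**What is new.** Two observations shorten the proof.

1. *The noise can be bounded pointwise.* We continue the cost function beyond the input range by two steep straight lines. The extension is Lipschitz on all of $\mathbb R$, so one inequality controls the noise for every input and every noise value. There are no output regions, tail probabilities or Gaussian integrals to estimate. No compactness or semicontinuity theorem is needed either.
2. *No optimisation problem has to be solved.* Every $\lambda$ gives a lower bound and every multiplier $\mu$ gives an upper bound. The bounds coincide when $a=e^{-\mu}$, and the intermediate value theorem supplies such a point.

The proof quotes no capacity bound and no lemma from [1]. One converse covers both ranges of $\alpha$. We have not found this proof, or Theorem 2 below, in the literature.

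**What is borrowed.** The minimum-energy signalling and the input laws are those of [1], and we reprove what we need about them. Bounding capacity with an auxiliary output density is the standard duality method [10]. Exponential-family maximum entropy is classical [11, Ch. 12]. Regularity of a log-density has been used to compare entropies in other settings, for example by Polyanskiy and Wu [12].

## 3. Proof of Theorem 1

Write $H$ for differential entropy. Gibbs' inequality states that

$$H(Y)\le\mathbb E\,\Phi(Y)+\log\int e^{-\Phi}, \tag{2}$$

with equality when the density of $Y$ is proportional to $e^{-\Phi}$. Indeed, the difference of the two sides is a relative entropy.

Divide the input and output by $A$, and put $\varepsilon=\sigma/A$. An input is now *admissible* if $X\in[0,1]^n$ and $\mathbb E\|X\|_1\le\alpha$. The output is $Y=T+\varepsilon N$, where $T=h\cdot X\in[0,s]$. Since $I(X;Y)=H(Y)-H(\varepsilon N)$,

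$$C(A)-\log A=M(\varepsilon)-\tfrac12\log(2\pi e\sigma^2),\qquad M(\varepsilon):=\sup_{X\text{ admissible}}H(Y).$$

We must show that $M(\varepsilon)\to\log s+\nu$ as $\varepsilon\to0$.

### Step 1. The cost of a signal

Define a continuous piecewise linear function $c$ on $[0,s]$ by

$$c(s_{k-1}+h_ku)=k-1+u\qquad(1\le k\le n,\ 0\le u\le1).$$

Its slopes are $1/h_1\le\dots\le1/h_n$. Every $x\in[0,1]^n$ satisfies $c(h\cdot x)\le\|x\|_1$. Indeed, if $h\cdot x=s_{k-1}+h_ku$, then

$$h_k\big(\|x\|_1-(k-1+u)\big)=\sum_{j<k}(h_j-h_k)(1-x_j)+\sum_{j>k}(h_k-h_j)x_j\ \ge\ 0 .$$

### Step 2. The converse

Fix $\mu\ge0$ and $r>\mu/h_n$, and let $Z(\mu)=\int_0^se^{-\mu c(t)}dt$. Extend $\mu c$ to a continuous function $\Phi$ on $\mathbb R$, with slope $-r$ to the left of $0$ and slope $r$ to the right of $s$. Then $\int e^{-\Phi}\le Z(\mu)+2/r$. Since $\Phi$ is $r$-Lipschitz,

$$\Phi(Y)\le\mu c(T)+r\varepsilon|N|\le\mu\|X\|_1+r\varepsilon|N| .$$

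As $\mathbb E|N|\le1$, inequality (2) gives

$$M(\varepsilon)\le\mu\alpha+r\varepsilon+\log\big(Z(\mu)+2/r\big).$$

For small $\varepsilon$ we may take $r=\varepsilon^{-1/2}$. Hence

$$\limsup_{\varepsilon\to0}M(\varepsilon)\le B(\mu):=\mu\alpha+\log Z(\mu)\qquad\text{for every }\mu\ge0. \tag{3}$$

### Step 3. Achievability

Given $\mu\ge0$ and $a>0$, let $U\in[0,1]$ have density $g(u)\propto e^{-\mu u}$. Independently, let $K\in\{1,\dots,n\}$ have law $p_k\propto h_ka^k$. Send

$$X=(1,\dots,1,U,0,\dots,0),\qquad\text{with }U\text{ in position }K.$$

Then $\|X\|_1=c(T)=K-1+U$, and the density of $T$ at $s_{k-1}+h_ku$ is

$$\frac{p_k}{h_k}\,g(u)\ \propto\ a^ke^{-\mu u}. \tag{4}$$

Conditioning on $N$ reduces entropy, so

$$H(Y)\ge H(T)=\log s+H(U)-D(p\,\|\,h/s).$$

If $\alpha\ge\alpha_{\rm th}$, take $(\mu,a)=(0,1)$. Then $\mathbb E\|X\|_1=\alpha_{\rm th}\le\alpha$ and $H(T)=\log s$.

If $\alpha<\alpha_{\rm th}$, take any $\lambda\in\Lambda$ and the corresponding pair $(\mu,a)$. Equations (1) say that $\mathbb EU=\lambda$ and $\mathbb EK-1=\alpha-\lambda$, so $\mathbb E\|X\|_1=\alpha$. Also $H(U)=\mu\lambda-\log\frac{\mu}{1-e^{-\mu}}$, so $H(T)=\log s+F(\lambda)$.

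In both cases,

$$M(\varepsilon)\ge\log s+\nu\qquad\text{for every }\varepsilon>0. \tag{5}$$

### Step 4. The bounds meet

By (3) and (5), it suffices to find $\mu_*\ge0$ with $B(\mu_*)\le\log s+\nu$. If $\alpha\ge\alpha_{\rm th}$, take $\mu_*=0$, since $B(0)=\log s$.

Otherwise, consider the inputs of Step 3 with $a=e^{-\mu}$. The derivatives of $\mathbb EU$ and $\mathbb EK$ in $\mu$ are $-\operatorname{Var}U<0$ and $-\operatorname{Var}K<0$. As $\mu$ runs from $0$ to $\infty$, therefore, $\mathbb EU$ falls strictly from $\frac12$ to $0$, and $\mathbb EK-1$ falls strictly from $\alpha_{\rm th}-\frac12$ to $0$.

So their sum equals $\alpha$ at some $\mu_*>0$. There, $\lambda_*:=\mathbb EU$ satisfies

$$0<\lambda_*<\tfrac12,\qquad 0<\alpha-\lambda_*<\alpha_{\rm th}-\tfrac12 .$$

This says that $\lambda_*\in\Lambda$, and by construction $(\mu_*,e^{-\mu_*})$ solves (1) for $\lambda_*$.

For this pair the density (4) is proportional to $e^{-\mu_*c}$, and $\mathbb Ec(T)=\alpha$. The equality case of (2) gives

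$$B(\mu_*)=H(T)=\log s+F(\lambda_*)\le\log s+\nu .\qquad\blacksquare$$

**Remarks.** The proof shows that the supremum defining $\nu$ is attained. It also gives one formula for all $\alpha>0$:

$$\log s+\nu=\min_{\mu\ge0}\Big\{\mu\alpha+\log\Big(\frac{1-e^{-\mu}}{\mu}\sum_{k=1}^nh_ke^{-(k-1)\mu}\Big)\Big\},$$

where the fraction is read as $1$ at $\mu=0$.

Steps 1–4 need only a finite bound on $\mathbb E|N|$. So Theorem 1 holds for any independent noise with finite first absolute moment and finite entropy, with that entropy in place of $\frac12\log(2\pi e\sigma^2)$.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1 The size of the remainder

Put $S=Ase^{\nu}/(\sqrt{2\pi e}\,\sigma)$. Theorem 1 says that $C(A)-\log S\to0$, and Step 2 gives the rate $O(A^{-1/2})$. To obtain the true rate, we average the test density behind McKellips' peak-constrained bound [8, 9] over the level sets of the cost.

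**Theorem 2.** For all $n,h,\alpha,\sigma$ and $A$,

$$\log S\le C(A)\le\log(S+e).$$

For a fixed channel and fixed $\alpha$, $C(A)-\log S=\Theta(1/A)$ as $A\to\infty$.

*Proof.* The lower bound is (5). Write $\mu=\mu_*$, $Z=Z(\mu_*)$, and $f=e^{-\mu c}$ on $[0,s]$. By Section 3, $S=e^{\mu\alpha}Z/(\sqrt{2\pi e}\,\varepsilon)$.

For $0<v<1$, the set $J_v=\{t\in[0,s]:f(t)\ge v\}$ is a nonempty closed interval. Let $d_v(y)$ be $y$ minus the nearest point of $J_v$, and put

$$\ell_v(y)=\tfrac12\mathbf 1\{y\notin J_v\}-\frac{d_v(y)^2}{2\varepsilon^2},\qquad q(y)=\int_0^1e^{\ell_v(y)}dv .$$

We have $\int e^{\ell_v}=|J_v|+\sqrt{2\pi e}\,\varepsilon$ and $\int_0^1|J_v|\,dv=Z$. Therefore $\int q=Z+\sqrt{2\pi e}\,\varepsilon$.

If $t\in J_v$, then $d_v(y)^2\le(y-t)d_v(y)$ for all $y$. Gaussian integration by parts gives

$$\mathbb E\,d_v(t+\varepsilon N)^2\le\mathbb E\big[\varepsilon N\,d_v(t+\varepsilon N)\big]=\varepsilon^2\,\mathbb P(t+\varepsilon N\notin J_v).$$

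Thus $\mathbb E\,\ell_v(t+\varepsilon N)\ge0$ whenever $v\le f(t)$. Restricting the integral that defines $q$ to these $v$ and applying Jensen's inequality, we get

$$\mathbb E\log q(t+\varepsilon N)\ge\log f(t)+\frac1{f(t)}\int_0^{f(t)}\mathbb E\,\ell_v(t+\varepsilon N)\,dv\ge-\mu c(t).$$

Fubini's theorem applies because $|\ell_v(t+\varepsilon N)|\le(1+N^2)/2$ for these $v$.

Now (2) with $\Phi=-\log q$, together with Step 1, gives $M(\varepsilon)\le\mu\alpha+\log(Z+\sqrt{2\pi e}\,\varepsilon)$. Equivalently,

$$C(A)\le\log(S+e^{\mu\alpha}).$$

It remains to check that $\mu\alpha\le1$, and we may assume $\mu>0$. Since $c$ is convex with $c(0)=0$, we have $c(t)\le tc'(t)$ almost everywhere. Hence

$$\mu\alpha Z=\int_0^s\mu c(t)f(t)\,dt\le-\int_0^stf'(t)\,dt=Z-sf(s)\le Z .$$

This proves the upper bound, and so $C(A)-\log S\le e/S=O(1/A)$.

For the reverse estimate, use the input of Step 4, for which $T$ has density $f/Z$. Then

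$$C(A)-\log S\ge H(Y)-H(T)=I(N;Y)\ge I(\operatorname{sgn}N;Y)\ge\mathbb P(Y<0)\log2 .$$

The last inequality holds because $Y<0$ forces $N<0$. By dominated convergence,

$$\frac{\mathbb P(Y<0)}{\varepsilon}=\frac1Z\int_0^{s/\varepsilon}f(\varepsilon w)\,\mathbb P(N>w)\,dw\ \longrightarrow\ \frac1{Z\sqrt{2\pi}}>0.\qquad\blacksquare$$

### 4.2 Several receivers

The closing section of [1] conjectures that, for any channel matrix, the high-SNR capacity is the maximum entropy of the noiseless output minus the noise entropy. The asymptotics, with an explicit formula, were later obtained in [3]. Step 2 yields the maximum-entropy statement without any partition of the signal space.

**Proposition 3.** Let $G$ be an $m\times n$ matrix of rank $m$, and let $N$ be standard normal in $\mathbb R^m$. With $X$ ranging over admissible inputs,

$$\lim_{\varepsilon\to0}\ \sup_XH(GX+\varepsilon N)=\max_XH(GX).$$

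*Proof.* On the convex body $R=G[0,1]^n$, let $c(t)=\min\{\|x\|_1:x\in[0,1]^n,\ Gx=t\}$. For $\mu\ge0$ and $r\ge1$, put

$$\Phi_r(y)=\min_{x\in[0,1]^n}\big\{\mu\|x\|_1+r\|y-Gx\|_2\big\}.$$

Taking $x=X$ gives $\Phi_r(GX+\varepsilon N)\le\mu\|X\|_1+r\varepsilon\|N\|_2$. Hence (2) yields

$$\limsup_{\varepsilon\to0}\ \sup_XH(GX+\varepsilon N)\le\mu\alpha+\log\int e^{-\Phi_r}.$$

We have $\Phi_r(y)\ge r\operatorname{dist}(y,R)$. By compactness of the cube, $\Phi_r\uparrow\mu c$ on $R$ as $r\to\infty$. By dominated convergence, the right side tends to $B(\mu)=\mu\alpha+\log\int_Re^{-\mu c}$.

Let $T$ have density proportional to $e^{-\mu c}$ on $R$. The mean $\mathbb Ec(T)$ is continuous in $\mu$. It tends to $0$ as $\mu\to\infty$, because $\{c\le\delta\}\supseteq(\delta/n)R$ has positive volume for $0<\delta\le n$. Take $\mu=0$ if that gives $\mathbb Ec(T)\le\alpha$, and otherwise choose $\mu$ with $\mathbb Ec(T)=\alpha$. In both cases $H(T)=B(\mu)$.

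The lexicographically first minimiser in the definition of $c(T)$ is an admissible input $X$ with $GX=T$. Since $H(GX+\varepsilon N)\ge H(GX)$ for every input, the claim follows. $\blacksquare$

### 4.3 The low-SNR slope

The other asymptotic result of [1] is proved there using a theorem of Prelov and van der Meulen. Step 1 and a standard second-moment computation give it directly.

**Proposition 4** ([1, §4.3]). Let $\gamma$ be the maximum of $\operatorname{Var}(s_J)$ over random $J\in\{0,\dots,n\}$ with $\mathbb EJ\le\alpha$. Then $\sigma^2C(A)/A^2\to\gamma/2$ as $A\to0$.

*Proof.* Take an admissible input. Given $T=s_{k-1}+h_ku$, set $J=k$ with probability $u$ and $J=k-1$ otherwise. Then $\mathbb EJ=\mathbb Ec(T)\le\alpha$ and $\mathbb E[s_J\mid T]=T$. So $\operatorname{Var}T\le\operatorname{Var}(s_J)\le\gamma$, and the Gaussian maximum-entropy bound gives $C(A)\le\frac12\log(1+\gamma/\varepsilon^2)\le\gamma/(2\varepsilon^2)$.

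Conversely, take a maximising $J$, and set the first $J$ inputs to $1$ and the rest to $0$. Let $W=(s_J-\mathbb Es_J)/\varepsilon$, and let $W'$ be an independent copy of $W$. Then

$$C(A)\ge I(W;W+N)=\frac{\gamma}{2\varepsilon^2}-D(P_{W+N}\,\|\,P_N).$$

The likelihood ratio of these two laws is $L(y)=\mathbb E\,e^{Wy-W^2/2}$. Using $\log L\le L-1$,

$$D(P_{W+N}\,\|\,P_N)\le\mathbb E\,L(N)^2-1=\mathbb E\,e^{WW'}-1 .$$

This is $O(\varepsilon^{-4})$ as $\varepsilon\to\infty$, because $\mathbb E\,WW'=0$ and $|WW'|\le s^2/\varepsilon^2$. $\blacksquare$
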